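# A short proof of the integrability of generalized Drinfeld–Sokolov hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sole, Kac and Valeri proved that a classical W-algebra carries an integrable bi-Hamiltonian hierarchy whenever the element $f+zs$ is semisimple. We give a short, self-contained proof. One commutator identity, applied to three derivations, shows that the Hamiltonians lie in the W-algebra and satisfy the Lenard–Magri recursion. They span an infinite-dimensional space because a resolvent of bounded differential order is central. The proof uses no gauge group, gauge fixing, generators of the W-algebra or uniqueness of the dressing. It does not use semisimplicity either.

## 1. The theorem

We work in the setting of [DSKV], over a field $\mathbb F$ of characteristic zero.

**Lie data.** Let $\mathfrak g$ be a finite-dimensional reductive Lie algebra with a nondegenerate symmetric invariant form $(\cdot|\cdot)$. Let $(f,2x,e)$ be an $\mathfrak{sl}_2$-triple, and let $\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$ be the eigenspace decomposition of $\operatorname{ad}x$. Let $\mathfrak l\subset\mathfrak g_{1/2}$ be isotropic for the form $(f|[\cdot,\cdot])$, with orthogonal $\mathfrak l'\subset\mathfrak g_{1/2}$. Put
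$$\mathfrak m=\mathfrak l\oplus\mathfrak g_{\ge1}\ \subset\ \mathfrak n=\mathfrak l'\oplus\mathfrak g_{\ge1}.$$
These definitions and $\mathfrak{sl}_2$-theory give
$$\mathfrak g_{\ge0}\subset\mathfrak m^\perp\subset\mathfrak g_{\ge-1/2},\qquad [\mathfrak n,\mathfrak m]\subset\mathfrak m\cap f^\perp,\qquad \mathfrak g_j=[f,\mathfrak g_{j+1}]\quad(j<0).\tag{1}$$
Fix a complement $\mathfrak p\subset\mathfrak g_{\le1/2}$ of $\mathfrak m$ in $\mathfrak g$, a basis $\{q_i\}$ of $\mathfrak p$, and the dual basis $\{q^i\}$ of $\mathfrak m^\perp$. Fix $s\in\mathfrak g_d$ with $[s,\mathfrak n]=0$. Since $e\in\mathfrak n$, we may assume $d\ge0$.

**The W-algebra.** The algebra $S(\mathbb F[\partial]\mathfrak g)$ is a Poisson vertex algebra (PVA) with
$$\{b_\lambda c\}_z=[b,c]+(b|c)\lambda+z(s|[b,c]),\qquad b,c\in\mathfrak g.$$
In a basis $\{u_i\}$ of $\mathfrak g$, the bracket of two arbitrary elements is given by the Master Formula [BDSK, Theorem 1.15]:
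$$\{u_\lambda p\}_z=\sum_{i,j,k,n}\frac{\partial p}{\partial u_j^{(n)}}(\lambda+\partial)^n\{u_i{}_{\,\lambda+\partial}\,u_j\}_{z,\to}(-\lambda-\partial)^k\frac{\partial u}{\partial u_i^{(k)}}.$$
The arrow means that $\partial$ acts to the right.

Let $V=S(\mathbb F[\partial]\mathfrak p)=\mathbb F[q_i^{(n)}]$, let $\int:V\to V/\partial V$ be the quotient map, and put $q=\sum_i q^i\otimes q_i$. Define a homomorphism of differential algebras $\rho:S(\mathbb F[\partial]\mathfrak g)\to V$ by $\rho(b)=(f+q|b)$ for $b\in\mathfrak g$. It is the identity on $V$. The classical W-algebra and its two brackets are defined by
$$W=\{p\in V:\rho\{b_\lambda p\}_z=0\text{ for all }b\in\mathfrak n\},\qquad \rho\{u_\lambda p\}_z=\{u_\lambda p\}_H-z\{u_\lambda p\}_K.$$
The space $W$ does not depend on $z$, because $[s,\mathfrak n]=0$.

**The Lax operator.** Put $A=V((z^{-1}))$ and $\mathcal G=\mathfrak g\otimes A$, and extend the bracket and the form $A$-bilinearly. Set
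$$\Lambda=f+zs,\qquad L=\partial+\Lambda+q\in\mathbb F\partial\ltimes\mathcal G.$$
Give $\mathfrak g_j\otimes Vz^k$ the degree $j-k(d+1)$. The elements of $\mathcal G$ are then the series $X=\sum_{j\ge j_0}X_j$ with $X_j$ of degree $j$. The element $\Lambda$ has degree $-1$, and $q\in\mathcal G_{\ge-1/2}$.

Let $\mathfrak h$ be the kernel of $(\operatorname{ad}\Lambda)^{\dim\mathfrak g}$ on $\mathfrak g((z^{-1}))$. It is a subalgebra containing $\Lambda$; write $Z(\mathfrak h)$ for its center. Fitting's lemma over $\mathbb F((z^{-1}))$, followed by extension of scalars to $A$, gives
$$\mathcal G=\mathcal H\oplus\mathcal J,\qquad \mathcal H=A\mathfrak h,\qquad \operatorname{ad}\Lambda\text{ bijective on }\mathcal J.\tag{2}$$
Here $\mathcal H$ and $\mathcal J$ are the kernel and image of $(\operatorname{ad}\Lambda)^{\dim\mathfrak g}$ on $\mathcal G$. They therefore contain the homogeneous components of their elements, and they are stable under derivations of $V$.

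In [DSKV] it is assumed that $\mathfrak g((z^{-1}))=\operatorname{Ker}\operatorname{ad}\Lambda\oplus\operatorname{Im}\operatorname{ad}\Lambda$, in which case $\mathfrak h=\operatorname{Ker}\operatorname{ad}\Lambda$. We do not need this assumption.

**Theorem.** *There exist $U\in\mathcal G_{>0}$ and $h\in\mathcal H_{>-1}$ with*
$$e^{\operatorname{ad}U}L=\partial+\Lambda+h.\tag{3}$$
*Take any such pair and any $a\in Z(\mathfrak h)$, and write $g=(a|h)=\sum_{n\ge0}g_nz^{N-n}$.*

**(a)** *There are $w_n\in W$ with $\int g_n=\int w_n$.*

**(b)** *For all $p\in W$ and $n\ge0$,*
$$\{w_0{}_\lambda p\}_K\big|_{\lambda=0}=0,\qquad \{w_n{}_\lambda p\}_H\big|_{\lambda=0}=\{w_{n+1}{}_\lambda p\}_K\big|_{\lambda=0}.$$

**(c)** *The functionals $\int w_n$ are in involution for both $H$ and $K$. The bi-Hamiltonian flows $dp/dt_n=\{w_n{}_\lambda p\}_H|_{\lambda=0}$ commute.*

**(d)** *If $a$ is not central in $\mathfrak g((z^{-1}))$, the $\int w_n$ span an infinite-dimensional subspace of $W/\partial W$.*

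Under the extra assumption above, this is the main theorem of [DSKV], stated there in the subsection "Conclusion".

## 2. Previous work and what is new

Drinfeld and Sokolov [DS] treated principal $f$. Their construction was generalized in [GHM, BGHM, FHM, FGMS], and the theorem in the above form is due to De Sole, Kac and Valeri [DSKV]. The extension to non-semisimple $\Lambda$ in [DSJKV] modifies the same method. Nakatsuka [N] gives a geometric construction under extra hypotheses, including an integral grading and abelian $\mathfrak h$. I know of no proof in full generality simpler than that of [DSKV].

The contribution of this paper is the proof. It compares with [DSKV] as follows.

| Task | In [DSKV] | Here |
|---|---|---|
| Variational derivative of $g$ | Termwise differentiation of $e^{\operatorname{ad}U}$, with two auxiliary lemmas | One substitution in identity (7) |
| $\int g_n\in W/\partial W$ | Exponentiation of the $\lambda$-action to gauge transformations, gauge fixing, generators of $W$, the Baker–Campbell–Hausdorff formula, and classification of the solutions of (3) | Two more substitutions in the same identity |
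| Infinite-dimensionality | Five lemmas, which compute the linear parts of $U$ and $\delta g/\delta q$ and track leading terms | A count of differential orders in $[L,R]=0$ |

Several ingredients are known:

- The dressing (3) and the device of conjugating a commutator by it come from [DS]. Steps 0–2 and 4 below are compressed forms of standard arguments, with the involution argument due to Lenard and Magri [Ma].
- Formula (9) is a trace identity in the spirit of Gelfand–Dikii [GD] and Tu [Tu].
- Gauge-invariant densities were built from grading derivations of Kac–Moody algebras by Miramontes [Mi]. In the principal case they were also built from a normalized dressing [Wu] and from resolvents [BDY].
- Growth of differential order is used in [DSKV] for the easier case $f=0$.

The main simplifications are Steps 3 and 5. Step 3 proves (a) directly from the definition of $W$, for an arbitrary dressing, including the degree on which the trace identity gives no information. Step 5 proves (d) without computing any term of any Hamiltonian.

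No result of [DSKV] is used. We need only the affine PVA with its Master Formula, and elementary Lie theory.

## 3. Unpacking the definitions

This section is standard and is included to make the paper self-contained.

**Lemma 1.** *The brackets $H$ and $K$ are compatible PVA brackets on $W$. Moreover $W\cap\partial V=\partial W$, so $W/\partial W$ embeds in $V/\partial V$.*

*Proof.* Fix $z\in\mathbb F$. The differential ideal $I=\operatorname{Ker}\rho$ is generated by the elements $c-(f|c)$ with $c\in\mathfrak m$. By (1),
$$\rho\{b_\lambda c\}_z=0\qquad(b\in\mathfrak n,\ c\in\mathfrak m).\tag{4}$$
Hence $\{\mathfrak n_\lambda I\}_z\subset I[\lambda]$, and $\widetilde W=W\oplus I$ is the differential subalgebra of all $u$ with $\{\mathfrak n_\lambda u\}_z\subset I[\lambda]$. Since $\mathfrak m\subset\mathfrak n$, the Leibniz rules and skew-symmetry show that brackets between $I$ and $\widetilde W$ lie in $I[\lambda]$. By the Jacobi identity, $\widetilde W$ is then closed under the bracket. So $W\cong\widetilde W/I$ is a PVA with bracket $H-zK$ for every $z$, which proves the first claim.

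If $p\in V$ and $\partial p\in W$, then $(\lambda+\partial)\rho\{b_\lambda p\}_z=0$ for all $b\in\mathfrak n$. Thus $p\in W$. ∎

We use two facts about test functions.

- **(T1)** If a differential operator $\sum_k c_k\partial^k$ with $c_k\in V$ kills every $\varphi\in V$, then all $c_k=0$. Indeed, take $\varphi=q_1^{(n)}$ with $n$ large.
- **(T2)** If $u\in V$ and $\int u\varphi=0$ for every $\varphi\in V$, then $u=0$. Indeed, take $\varphi=(q_1^{(n)})^2$ with $n$ large, and note that a total derivative has degree at most one in its variables of highest order.

For $v\in\mathfrak g\otimes V$ and $u\in V$, put
$$D_v=\sum_{i,n}\big(\partial^n(v|q_i)\big)\frac{\partial}{\partial q_i^{(n)}},\qquad \frac{\delta u}{\delta q_i}=\sum_n(-\partial)^n\frac{\partial u}{\partial q_i^{(n)}},\qquad \delta u=\sum_i q_i\otimes\frac{\delta u}{\delta q_i}.$$
The derivation $D_v$ commutes with $\partial$, and $D_vq=v$ if $v\in\mathfrak m^\perp\otimes V$. We extend these notations, and $\int$, to series in $z$ coefficientwise.

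**Lemma 2.**

1. *For $Y\in\mathfrak n\otimes V$, the element $[L,Y]$ is independent of $z$ and lies in $\mathfrak m^\perp\otimes V$.*
2. *An element $p\in V$ lies in $W$ if and only if $D_{[L,Y]}\,p=0$ for all $Y\in\mathfrak n\otimes V$.*
3. *For $u,p\in V$, we have $\rho\{u_\lambda p\}_z|_{\lambda=0}=D_{[L,\delta u]}\,p$.*

*Proof.* For $b,c\in\mathfrak g$ and $\varphi\in V$, invariance of the form gives
$$\rho\{b_\partial c\}_{z,\to}\,\varphi=(\Lambda+q|[b,c])\varphi+(b|c)\partial\varphi=([L,b\otimes\varphi]\,|\,c).$$
Together with (4) and $[s,\mathfrak n]=0$, this proves 1. The Master Formula now gives
$$\rho\{b_\partial p\}_{z,\to}\,\varphi=D_{[L,b\otimes\varphi]}\,p\qquad(p\in V).$$
By (T1), this proves 2. Taking $b=q_i$ and $\varphi=\delta u/\delta q_i$, and summing over $i$, gives 3. ∎

## 4. Proof of the theorem

### Step 0. The dressing exists

For $j\ge-\frac12$, the degree $j$ part of (3) reads
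$$h_j+[\Lambda,U_{j+1}]=\text{an expression in }q\text{ and the }U_k\text{ with }k<j+1.$$
By (2), these equations can be solved successively with $h_j\in\mathcal H$ and $U_{j+1}\in\mathcal J$.

From now on $(U,h)$ is any solution.

### Step 1. One identity

Let $\theta=(d+1)z\,\frac{\partial}{\partial z}$ and $\mathcal D=\operatorname{Der}V\oplus\mathbb F\theta$. The Lie algebra $\mathcal D$ acts on $\mathcal G$ by degree-preserving derivations. Since $U$ has positive degree, $T=e^{\operatorname{ad}U}$ is a well-defined automorphism of $\mathcal D\ltimes\mathcal G$. It preserves the form on $\mathcal G$, and $TD-D\in\mathcal G_{>0}$ for $D\in\mathcal D$.

Define the *resolvent* $R=T^{-1}a$. Since $a$ commutes with $\partial+\Lambda+h$,
$$[L,R]=0.\tag{5}$$

Let $E=D+Y$, where $Y\in\mathcal G$ and $D\in\mathcal D$ commutes with $\partial$. Write $TE=D+\xi$ with $\xi\in\mathcal G$. Then
$$T[E,L]=[D+\xi,\ \partial+\Lambda+h]=D(\Lambda+h)-\partial\xi+[\xi,\Lambda+h].\tag{6}$$
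Pair this with $a$ and integrate. The second term gives a total derivative. The third gives zero, because $[a,\Lambda+h]=0$. Therefore
$$\boxed{\ \int\big(R\,\big|\,[E,L]\big)=\int\big(a\,\big|\,D(\Lambda+h)\big).\ }\tag{7}$$

### Step 2. The variational derivative

Take $E=D_v$ with $v=q^i\otimes\varphi$ and $\varphi\in V$. Then $[E,L]=v$, so (7) and integration by parts give
$$\int(q^i|R)\,\varphi=\int D_vg=\int\frac{\delta g}{\delta q_i}\,\varphi.$$
By (T2),
$$\frac{\delta g}{\delta q_i}=(q^i|R).\tag{8}$$

### Step 3. Proof of (a)

**Claim.** *The coefficients of $(a|h_0)$ and of $(s|R)$ lie in $W$.*

Let $Y\in\mathfrak n\otimes V$ and $D=D_{[L,Y]}$. By Lemma 2(2), we must show that $D$ kills both series. Take $E=D+Y$. By Lemma 2(1), $[D,L]=Dq=[L,Y]$, so $[E,L]=0$. Also $\xi\in\mathcal G_{>0}$, because $Y\in\mathcal G_{>0}$.

The degree zero part of (6) is therefore
$$Dh_0=-[\xi_1,\Lambda]-[\xi_{1/2},h_{-1/2}].$$
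Since $a$ commutes with $\Lambda$ and $h_{-1/2}$, we get $D(a|h_0)=0$.

Next write $\xi=\xi'+\eta$ with $\xi'\in\mathcal H$ and $\eta\in\mathcal J$. By (6),
$$[\eta,\ \partial+\Lambda+h]=-[D+\xi',\ \partial+\Lambda+h]\in\mathcal H.$$
If $\eta$ were nonzero, with lowest component $\eta_j$, the lowest component of the left side would be $[\eta_j,\Lambda]$. This is a nonzero element of $\mathcal J$, contradicting (2). So $\xi\in\mathcal H$, and hence $[TE,a]=0$. Applying $T^{-1}$ gives $DR=-[Y,R]$. Thus
$$D(s|R)=-([s,Y]\,|\,R)=0,$$
which proves the Claim.

Now take $E=\theta$, so that $[E,L]=(d+1)zs$. For $X\in\mathcal G$ of degree $j$ we have $\theta X=[x,X]-jX$. Hence
$$\theta(\Lambda+h)=[x,\Lambda+h]+\Lambda-\sum_j j\,h_j.$$
The first term is orthogonal to $a$, so (7) becomes
$$\sum_j j\int(a|h_j)=\int\Big((a|\Lambda)-(d+1)z\,(s|R)\Big).\tag{9}$$
The integrand on the right has coefficients in $W$, by the Claim and because $\mathbb F\subset W$.

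Suppose first that $a$ is homogeneous of degree $i$. Then $(a|h_j)\in Vz^{-(i+j)/(d+1)}$, and it is zero if the exponent is not an integer. Different $j$ thus give different powers of $z$ in (9). So the coefficient of $(a|h_j)$ lies in $W+\partial V$ for each $j\ne0$. The Claim covers $j=0$. This proves (a) for homogeneous $a$.

In general, the homogeneous components $a_i$ of $a$ lie in $Z(\mathfrak h)$, because $\mathfrak h$ is graded. The degrees $i$ and $j$ are bounded below, so only finitely many terms $(a_i|h_j)$ contribute to each $g_n$. This proves (a).

### Step 4. Proof of (b) and (c)

By (8), $R-\delta g$ is orthogonal to $\mathfrak m^\perp$. So $R-\delta g=\sum_kM_kz^k$ with $M_k\in\mathfrak m\otimes V\subset\mathfrak n\otimes V$. Also $\delta w_n=\delta g_n$, because $\delta$ kills $\partial V$. For $p\in W$, Lemma 2 and (5) give
$$\sum_{n\ge0}z^{N-n}\big(\{w_n{}_\lambda p\}_H-z\{w_n{}_\lambda p\}_K\big)\Big|_{\lambda=0}=D_{[L,\delta g]}\,p=-\sum_kz^kD_{[L,M_k]}\,p=0.$$
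Comparing powers of $z$ gives (b).

Put $H_{m,n}=\int\{w_m{}_\lambda w_n\}_H|_{\lambda=0}$, and define $K_{m,n}$ in the same way. Both arrays are skew-symmetric. By (b),
$$K_{m+1,n}=H_{m,n}=-H_{n,m}=-K_{n+1,m}=K_{m,n+1}.$$
Hence $K_{m,n}=K_{0,m+n}=0$, and then $H_{m,n}=0$. By the Jacobi identity, the commutator of the $m$-th and $n$-th flows is the flow of $H_{m,n}$, so it vanishes. This proves (c).

### Step 5. Proof of (d)

Let $B\subset A$ be the set of series in which only finitely many of the variables $q_i^{(n)}$ occur, over all coefficients together. It is a subalgebra that contains $V[z]$ and is stable under $\partial$.

Suppose that the $\int g_n$ span a finite-dimensional space. Then so do their variational derivatives, and so $\delta g/\delta q_i\in B$. By (8), $(b|R)\in B$ for all $b\in\mathfrak m^\perp$, and in particular for all $b\in\mathfrak g_{\ge0}$.

*First, $R\in\mathfrak g\otimes B$.* Pairing (5) with $b\in\mathfrak g$ gives
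$$([f,b]\,|\,R)=\partial(b|R)+([b,zs+q]\,|\,R).$$
Let $j<0$ and assume $(\mathfrak g_{>j}|R)\subset B$. For $b\in\mathfrak g_{j+1}$ we have $[b,zs+q]\in\mathfrak g_{>j}\otimes V[z]$, so the right side lies in $B$. Since $[f,\mathfrak g_{j+1}]=\mathfrak g_j$, we get $(\mathfrak g_j|R)\subset B$. Descending induction on $j$ proves the assertion.

*Second, $R$ is constant.* Otherwise there is a largest $k\ge0$ such that some $q_i^{(k)}$ occurs in $R$. Then $q_i^{(k+1)}$ occurs in $\partial R$, with coefficient $\partial R/\partial q_i^{(k)}\ne0$. It does not occur in $[\Lambda+q,R]$, and this contradicts (5). So $R\in\mathfrak g((z^{-1}))$.

*Third, $R$ is central.* Equation (5) now reads
$$[\Lambda,R]+\sum_i[q^i,R]\otimes q_i=0.$$
So $R$ commutes with $\Lambda$ and with $\mathfrak m^\perp\supset\mathfrak g_{\ge0}$. As $s\in\mathfrak g_{\ge0}$, it also commutes with $f=\Lambda-zs$. By (1), $f$ and $\mathfrak g_{\ge0}$ generate $\mathfrak g$.

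Thus $R$ is central, and so is $a=TR=R$. This proves (d) and completes the proof of the theorem. ∎

## 5. The non-semisimple case

Since semisimplicity was never used, the proof also gives the integrability criterion behind [DSJKV].

**Corollary.** *If $\operatorname{ad}(f+s)$ is not nilpotent, then $W/\partial W$ contains an infinite-dimensional subspace that is abelian for both $H$ and $K$ and is spanned by a Lenard–Magri sequence.*

*Proof.* Setting $z=1$ shows that $\operatorname{ad}\Lambda$ is not nilpotent. By Jordan decomposition in the reductive Lie algebra $\mathfrak g((z^{-1}))$ over $\mathbb F((z^{-1}))$, its semisimple part is $\operatorname{ad}a$ for some noncentral $a$. Then $\mathfrak h=\operatorname{Ker}\operatorname{ad}a$, so $a\in Z(\mathfrak h)$ and the theorem applies. ∎

For an integrable triple $(f_1,f_2,E)$ in the sense of [DSJKV], take $s=E$ and let $\mathfrak l'$ be the centralizer of $E$ in $\mathfrak g_{1/2}$. The question of which $f$ admit such a triple is studied there and is not addressed here.
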